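\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\St}{\Sigma}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

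\begin{document}

\title{A Ptolemy inequality for entropy and the reconstruction of the vacuum from three local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the vacuum of a chiral conformal quantum field theory solves a variational problem posed by three adjacent local algebras. The source of this is a new entropy inequality. In every M\"obius covariant local net and for every normal state, the vacuum relative entropies of the six intervals spanned by four points obey a linear inequality whose coefficients are given by the cross ratio. Its deficit extends to a functional on all faithful normal states. For strongly additive nets this functional depends on the three algebras and the cross ratio only, not on the vacuum or on the M\"obius group. Among states with the Reeh--Schlieder property, its minimizers are exactly the vacua of all nets which have these three algebras. The nets sharing one given inclusion of local algebras are thereby classified by minimizers. In the presence of a stress-energy tensor the inequality becomes a sharp nonlinear strengthening of strong subadditivity, which exhibits the central charge as an absolute minimum over states.
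\end{abstract}

\section{Introduction}

The algebraic approach divides the construction of a quantum field theory into two tasks. One first finds the observables together with their localization, and then the states. For chiral conformal theories (chiral CFTs), modular theory shows how much of the model rests on the second task. Two nested von Neumann algebras and the vacuum state on the larger one suffice to rebuild the M\"obius group, the Hamiltonian and all other local algebras \cite{Bor92}, \cite{Wie93}, \cite{GLW98}.

Giorgetti and Rehren \cite{GR18} asked what remains of a model when the vacuum is withheld and only a few local algebras are given, and which structure could take its place. Their candidate was the action of the DHR category on a local algebra, from which they recover points of the line as pairs of subalgebras. This yields a complete invariant for a class of nets, under two hypotheses which they leave open. The unconditional result in this direction is due to Weiner \cite{Wei11}: the relative position of \emph{infinitely many} local algebras determines a split net up to isomorphism. His isomorphism is obtained by compactness, and the proof gives no means to recognize the vacuum among the states.

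We give such a means, and it needs only three algebras. In quantum mechanics the ground state is found by minimizing the energy. Here no Hamiltonian is available, and we shall minimize an entropy instead.

Let $I_1,I_2,I_3$ be consecutive intervals. Let $I_{12}$, $I_{23}$ and $I_0$ be the intervals obtained by joining the first two, the last two and all three, and let $\eta=|I_1||I_3|/|I_{12}||I_{23}|$ be the cross ratio. Denote by $S_j$ the relative entropy of a state with respect to the vacuum on the algebra of $I_j$. Our first main result, Theorem \ref{thm:ptolemy}, is that
\begin{equation}\label{eq:intro1}
S_{12}+S_{23}\;\le\;\eta\,(S_1+S_3)+(1-\eta)\,(S_2+S_0)
\end{equation}
for every normal state of every M\"obius covariant local net. No energy bound, stress-energy tensor, split property or rationality is assumed.

The deficit in (\ref{eq:intro1}) appears to depend on the vacuum in each of its six terms. In fact, for strongly additive nets it does not depend on it at all. It extends to a functional $E_\eta\ge0$ on all faithful normal states which is an invariant of the three algebras, see Proposition \ref{prop:independent}. Its values on any two states can be compared without knowing a vacuum, see Corollary \ref{cor:blind}. Our second main result, Theorem \ref{thm:vacua}, identifies the zeros. A state with the Reeh--Schlieder property satisfies $E_\eta=0$ if and only if it is the vacuum of \emph{some} M\"obius covariant net having the three given algebras at cross ratio $\eta$. Thus one variational problem produces all chiral CFTs that are compatible with the given algebras. In particular it classifies the nets which share a single inclusion of local algebras, see Corollary \ref{cor:classification}. This covers all completely rational nets, which are the setting of \cite{GR18}.

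Our third main result, Theorem \ref{thm:c}, concerns nets with a stress-energy tensor of central charge $c$. Let $\sS_j$ be the renormalized entanglement entropies of a state. Weak monotonicity and strong subadditivity say that
\[
\sW=\sS_{12}+\sS_{23}-\sS_1-\sS_3,\qquad \sC=\sS_{12}+\sS_{23}-\sS_2-\sS_0
\]
are nonnegative. We prove that they cannot both be small:
\begin{equation}\label{eq:intro2}
e^{-6\sW/c}+e^{-6\sC/c}\le 1 .
\end{equation}
For the vacuum, (\ref{eq:intro2}) is an equality and reduces to Ptolemy's theorem on four concyclic points, whence the name.

The closest earlier work is in the physics literature. Lin and McGreevy \cite{LM23} observed that CFT ground states are \emph{critical points} of $\eta\sW+(1-\eta)\sC$. Kim, Li, Lin, McGreevy and Shi \cite{KLLMS24} used equality in (\ref{eq:intro2}) to define a state dependent central charge, and took its stationarity as an axiom for chiral edges. Our results show that in a chiral CFT this critical point is an absolute minimum, and that conversely the minimizers carry a conformal symmetry. We are not aware of an earlier proof of either statement. The inequality (\ref{eq:intro1}) also implies the quantum null energy condition (QNEC) for chiral nets, which was proved by Ceyhan and Faulkner \cite{CF20}, see also \cite{HL25}. We do not use their results.

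The proof is by complex interpolation, a method brought to entropy inequalities in \cite{JRSWW18}, \cite{SBT17}. In Section \ref{sec:cocycles} we form a product of six Connes cocycles whose derivative is the deficit in (\ref{eq:intro1}). In Section \ref{sec:analytic} we continue its expectation value to a strip, using positivity of the energy, and we bound it on the far edge, using locality. The two bounds needed there were suggested by the operator form of weak monotonicity found by Lin, Kim and Hsieh \cite{LKH23}. Sections \ref{sec:ptolemy} to \ref{sec:c} draw the consequences.

We do not prove that minimizers exist for a triple of algebras which is not already known to come from a net, nor that they are unique up to automorphisms. The DHR category plays no role in the argument.

\section{Conformal nets and four points on the line}\label{sec:nets}

In this section we fix the notation and collect the tools. Intervals are open, nonempty and nondense connected subsets of $\RR\cup\{\infty\}$, and $I'$ is the interior of the complement of $I$. Scalar products are linear in the second entry.

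\begin{definition}
A \textbf{net} assigns to each interval a von Neumann algebra $\A(I)$ on a separable Hilbert space $\Hilb$, subject to the following conditions. The assignment is isotonous, and algebras of disjoint intervals commute. It is covariant under a strongly continuous unitary representation $U$ of $PSL(2,\RR)$ with positive energy. There is a $U$-invariant unit vector $\Omega$, unique up to a phase and cyclic for the net. The net is \textbf{strongly additive} if $\A(I)=\A(J_1)\vee\A(J_2)$ whenever $J_1,J_2$ are obtained by removing a point from $I$.
\end{definition}

We write $\omega=\langle\Omega,\cdot\,\Omega\rangle$ and use the following standard facts \cite{FJ96}, \cite{GL96}, \cite{GLW98}. Each $\A(I)$ is a factor with cyclic and separating vector $\Omega$. It is generated by the algebras of the intervals whose closure lies in $I$, and $\A(I)'=\A(I')$. In the strongly additive case, $\A(J_1)$ and $\A(J_2)$ above are each other's relative commutants in $\A(I)$.

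For real $\lambda\ne0$ let $\delta_I[\lambda]\in PGL(2,\RR)$ be the map which fixes both endpoints of $I$ and has derivative $1/\lambda$ at the left one. It preserves $I$ if $\lambda>0$, and exchanges $I$ with $I'$ if $\lambda<0$. By the Bisognano--Wichmann property \cite[Prop.\ 1.1]{GL96}, $U$ extends to a representation of $PGL(2,\RR)$ by unitaries and antiunitaries, which acts covariantly on the net. The operators $D_I(\lambda):=U(\delta_I[\lambda])$ satisfy
\[
D_I(e^{2\pi r})=\Delta_I^{ir},\qquad D_I(-1)=J_I ,
\]
where $\Delta_I,J_I$ are the modular objects of $(\A(I),\Omega)$.

Four points in cyclic order can be moved to $0,\eta,1,\infty$, where $0<\eta<1$ is their cross ratio. Until Section \ref{sec:c} we put
\[
I_1=(0,\eta),\quad I_2=(\eta,1),\quad I_3=(1,\infty),\quad I_{12}=(0,1),\quad I_{23}=(\eta,\infty),\quad I_0=(0,\infty).
\]
The index $j$ runs through these six labels. We write $D_j,\Delta_j,J_j$ for the objects attached to $I_j$, and $\sigma^j_r=\Ad\Delta_j^{ir}$, $\M_0=\A(I_0)$. All the geometry we need is in the next lemma. It is essential that negative values of $X$ and $T$ are allowed.

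\begin{lemma}\label{lem:geometry}
Let $X$ and $T=\eta+(1-\eta)X$ be real and nonzero. Then
\begin{gather}
D_{12}(X)=D_0(T)D_1(X/T),\label{eq:geo1}\\
D_0(T)D_{23}(X)^{-1}=D_3(X/T)^{-1}=D_{12}(X)D_2(T)^{-1},\label{eq:geo2}\\
D_{12}(X)D_2(X)^{-1}=\exp\big(i(X^{-1}-1)P\big),\label{eq:geo3}
\end{gather}
where $P\ge0$ generates the parabolic subgroup fixing the point $1$. Moreover, $\delta_{12}[X]$ sends $\eta$ to $\eta/T$.
\end{lemma}

\begin{proof}
We have $\delta_0[\lambda](x)=x/\lambda$ and
\begin{align*}
\delta_{23}[\lambda](x)&=\eta+(x-\eta)/\lambda, & 1/\delta_{12}[\lambda](x)&=1+\lambda(1/x-1),\\
\delta_{3}[\lambda](x)&=1+(x-1)/\lambda, & 1/\delta_{1}[\lambda](x)&=1/\eta+\lambda(1/x-1/\eta).
\end{align*}
Substitution gives (\ref{eq:geo1}), the first equality in (\ref{eq:geo2}) and the last claim. The maps $\delta_{12}[X]\delta_2[T]^{-1}\delta_{23}[X]$ and $\delta_0[T]$ both send $\eta$ to $\eta/T$ with derivative $1/T$, and both send $T$ to $1$. Hence they coincide, which completes (\ref{eq:geo2}). In a coordinate where $I_{12}=(0,\infty)$ and $I_2=(1,\infty)$, the map $\delta_{12}[X]\delta_2[X]^{-1}$ is the translation by $X^{-1}-1$.
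\end{proof}

Let $\varphi,\chi$ be faithful normal states of a von Neumann algebra, with modular groups $\sigma^\varphi,\sigma^\chi$. The Connes cocycle $u(r)=(D\varphi:D\chi)_r$ is a strongly continuous family of unitaries in the algebra, with
\[
u(r+r')=u(r)\sigma^\chi_r(u(r')),\qquad \sigma_r^\varphi=\Ad u(r)\circ\sigma^\chi_r .
\]
It obeys the chain rule, and for fixed $r$ it depends strongly continuously on $\varphi$ in the norm topology \cite[Ch.\ VIII, IX]{Tak03}. Araki's relative entropy $S(\varphi|\chi)\in[0,\infty]$ is convex and lower semicontinuous in $\varphi$. It decreases under restriction to subalgebras, and is continuous along increasing sequences of subalgebras \cite[Ch.\ 5]{OP93}.

We denote by $\St$ the strip $-\frac12<\im z<0$. The following two lemmas are standard, and we include the short proofs.

\begin{lemma}\label{lem:boundary}
Let $F$ be bounded and holomorphic on $\St$ and continuous on $\St\cup\RR$. If $F|_\RR$ is differentiable at $0$, then $F(z)=F(0)+zF'(0)+o(|z|)$ as $z\to0$ in $\St$.
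\end{lemma}

\begin{proof}
The function $(F(z)-F(0))/z$ is $O(1/|z|)$ and has bounded boundary values on a half-disc centred at $0$. By the Phragm\'en--Lindel\"of principle it is bounded there. So it is the Poisson integral of its boundary values, and these are continuous at $0$.
\end{proof}

\begin{lemma}\label{lem:derivative}
Let $\varphi,\chi$ be faithful normal states.
\begin{itemize}\itemsep0mm
\item[(a)] $S(\varphi|\chi)$ is finite if and only if $r\mapsto\varphi((D\varphi:D\chi)_r)$ is differentiable at $0$. The derivative is then $iS(\varphi|\chi)$.
\item[(b)] Let $V_1(r),\dots,V_m(r)$ be unitaries with $V_k(0)=1$, such that each $\varphi(V_k(r))$ is differentiable at $0$. Then so is $\varphi(V_1(r)\cdots V_m(r))$, and its derivative is the sum of the $m$ derivatives.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi$ be the GNS vector of $\varphi$.

(a) The function equals $\int\lambda^{-ir}d\mu(\lambda)$, where $\mu$ is the spectral measure in $\Phi$ of the relative modular operator $\Delta_{\chi,\varphi}$. We have $\int\lambda\,d\mu\le1$ and $S(\varphi|\chi)=-\int\log\lambda\,d\mu$. If the entropy is finite, $\log\lambda$ is integrable and we may differentiate. Conversely, Lemma \ref{lem:boundary} applied to $\int\lambda^{iz}d\mu$ shows that $\varepsilon^{-1}\int(1-\lambda^\varepsilon)d\mu$ has a finite limit as $\varepsilon\downarrow0$. By monotone convergence this limit is $S(\varphi|\chi)$.

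(b) The derivative of $\varphi(V_k(r))$ is imaginary because $|\varphi(V_k(r))|\le1$. Hence
\[
\|(V_k-1)\Phi\|^2=\|(V_k^*-1)\Phi\|^2=2-2\re\varphi(V_k)=o(r).
\]
Now use induction and $\varphi(VV'-1)=\varphi(V-1)+\varphi(V'-1)+\langle(V^*-1)\Phi,(V'-1)\Phi\rangle$.
\end{proof}

\section{A product of Connes cocycles}\label{sec:cocycles}

For $\gamma\in\RR$ define $X,T,t,s$ by
\begin{equation}\label{eq:parameters}
X=e^{2\pi\gamma},\qquad e^{2\pi t}=T=\eta+(1-\eta)X,\qquad s=\gamma-t .
\end{equation}
Thus $e^{2\pi s}=X/T$. At $\gamma=0$ we have $t=s=0$, $dt/d\gamma=1-\eta$ and $ds/d\gamma=\eta$.

For a normal state $\varphi$ of $\M_0$ let $S_j(\varphi)$ be its relative entropy with respect to $\omega$ on $\A(I_j)$. If $\varphi$ is faithful, let $u_j(r)\in\A(I_j)$ be the Connes cocycle $(D\varphi:D\omega)_r$ of the restrictions to $\A(I_j)$. Let $\sigma^{\varphi,j}$ be the modular group of $\varphi$ on $\A(I_j)$.

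\begin{definition}\label{def:V}
For a faithful normal state $\varphi$ of $\M_0$ and $\gamma\in\RR$ we put
\[
V_\varphi(\gamma):=u_{12}(\gamma)\,u_3(-s)\;\sigma^{12}_\gamma\big(u_2(-t)\big)\;\sigma^0_t\big(u_1(s)^*\,u_{23}(-\gamma)^*\big)\;u_0(t)^*
\]
and $F_\varphi(\gamma):=\varphi(V_\varphi(\gamma))$.
\end{definition}

The operators $V_\varphi(\gamma)$ are unitaries in $\M_0$, strongly continuous in $\gamma$, and $V_\varphi(0)=1$.

\begin{remark}
If the restrictions of $\varphi$ had density matrices $\rho_j$, one could form the product
\[
\rho_{12}^{i\gamma}\,\rho_3^{-is}\,\rho_2^{-it}\,\rho_1^{-is}\,\rho_{23}^{i\gamma}\,\rho_0^{-it}.
\]
For the vacuum, Lemma \ref{lem:geometry} says that the six flows compose to the identity precisely along the curve (\ref{eq:parameters}), so that this product would be a number. The operator $V_\varphi$ is the product for $\varphi$ divided by that number, written so as to make sense in type $I\!I\!I$. This remark only serves as motivation.
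\end{remark}

\begin{proposition}\label{prop:derivative}
If $\varphi$ is faithful and $S_0(\varphi)<\infty$, then $F_\varphi$ is differentiable at $0$ and
\[
iF_\varphi'(0)=\eta\,(S_1+S_3)+(1-\eta)(S_2+S_0)-S_{12}-S_{23}.
\]
\end{proposition}

\begin{proof}
All six entropies are finite by monotonicity. By locality and $\sigma^{\varphi,j}_r=\Ad u_j(r)\circ\sigma^j_r$,
\[
V_\varphi(\gamma)=u_3(-s)\cdot\sigma^{\varphi,12}_\gamma(u_2(-t))\cdot u_{12}(\gamma)\cdot u_0(t)^*\cdot\sigma^{\varphi,0}_t(u_1(s)^*)\cdot\sigma^{\varphi,0}_t(u_{23}(-\gamma)^*).
\]
The state $\varphi$ is invariant under its own modular groups. By Lemma \ref{lem:derivative}(a), the expectation values of the six factors therefore have the derivatives
\[
-i\eta S_3,\quad -i(1-\eta)S_2,\quad iS_{12},\quad -i(1-\eta)S_0,\quad -i\eta S_1,\quad iS_{23}.
\]
They add up by Lemma \ref{lem:derivative}(b).
\end{proof}

\section{Analytic continuation}\label{sec:analytic}

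This section is devoted to the proof of the following statement, on which everything else rests.

\begin{proposition}\label{prop:analytic}
For every faithful normal state $\varphi$ of $\M_0$, the function $F_\varphi$ has a continuous extension to $\St\cup\RR$ which is holomorphic on $\St$ and bounded by $1$.
\end{proposition}

We first treat a dense set of states. Call a state $\varphi$ of $\M_0$ \textbf{tame} if $\varphi(x)=\langle\Omega,kx\Omega\rangle$ for a positive invertible $k\in\M_0'$. The point of the next lemma is that the \emph{same} operator $k$ governs all six cocycles.

\begin{lemma}\label{lem:tame}
Let $\varphi$ be tame. Then $u_j$ extends to a bounded, strongly-$*$ continuous function on $|\im r|\le\frac12$ with values in $\A(I_j)$, which is holomorphic in the interior and satisfies $u_j(r)^{-1}=u_j(\bar r)^*$. The vector $\Phi_j=u_j(-i/2)\Omega$ represents $\varphi$ on $\A(I_j)$, and
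\begin{equation}\label{eq:Ju}
J_j\,u_j(r-i/2)\,\Omega=u_j(r)^*\Phi_j,\qquad r\in\RR .
\end{equation}
For $\im r=-\frac12$ we have $\|u_j(r)\Omega\|=1$ and
\begin{equation}\label{eq:modulus}
u_j(r)^*u_j(r)=\Ad D_j(e^{2\pi r})(k).
\end{equation}
\end{lemma}

\begin{proof}
Each of the states $\varphi$, $\omega$ is dominated by a multiple of the other. The extension is then given by \cite[Thm.\ VIII.3.17]{Tak03}, applied in both directions. The formula for the inverse follows by analytic continuation, and so does $u_j(r+r')=u_j(r)\sigma^j_r(u_j(r'))$ for real $r$ and complex $r'$.

For $-\frac12\le\im r\le0$ we have $u_j(r)\Omega=\Delta_{\varphi,\omega}^{ir}\Omega$, with the relative modular operator of $\A(I_j)$. Thus $\Phi_j$ is the representative of $\varphi$ in the natural cone, and $\|u_j(r)\Omega\|=1$ for $\im r=-\frac12$. The relation $J_j\Delta_{\varphi,\omega}^{1/2}x\Omega=x^*\Phi_j$ with $x=u_j(r)$ gives (\ref{eq:Ju}).

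Put $u=u_j(-i/2)$. Then $\Phi_j=J_juJ_j\Omega$, hence $\varphi(x)=\langle\Omega,J_ju^*uJ_j\,x\Omega\rangle$ for $x\in\A(I_j)$. Both $J_ju^*uJ_j$ and $k$ commute with $\A(I_j)$, and $\Omega$ is cyclic for $\A(I_j)$. So $u^*u=J_jkJ_j$. This is (\ref{eq:modulus}) for $r=-i/2$, and the cocycle identity gives the general case.
\end{proof}

We shall use (\ref{eq:modulus}) through an elementary fact: if $p,q$ are invertible and $p^*p=q^*q$, then $pq^{-1}$ is unitary.

\begin{proof}[Proof of Proposition \ref{prop:analytic}]
In the first four steps $\varphi$ is tame. We abbreviate $\Phi=\Phi_0$ and $\sigma=\sigma^0$, and we put $\widehat y=J_0y^*J_0\in\M_0'$ for $y\in\M_0$.

\emph{Step 1: holomorphic approximants.}
For $\gamma\in\St$ the numbers $X$ and $T$ of (\ref{eq:parameters}) lie in the lower half-plane, and $-\pi<\arg X<\arg T<0$. So $t$ and $s$ extend to holomorphic maps $\St\to\St$. They are continuous on $\overline\St$ except at the point where $T=0$. The remainder of the boundary consists of three parts:
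\begin{itemize}\itemsep0mm
\item[(A)] $X>0$. Here $\gamma,t,s$ are real.
\item[(B)] $X<0<T$. Here $t$ is real and $\im\gamma=\im s=-\frac12$.
\item[(C)] $X<0$, $T<0$. Here $s$ is real and $\im\gamma=\im t=-\frac12$.
\end{itemize}
Define
\begin{align*}
a(\gamma)&=u_{12}(\gamma)u_3(-s), & b(\gamma)&=u_1(s)^{-1}u_{23}(-\gamma)^{-1},\\
x(\gamma)&=u_2(\gamma)^{-1}u_2(s), & G(\gamma)&=\exp\big(i(X^{-1}-1)P\big).
\end{align*}
These functions are bounded and holomorphic on $\St$, and strongly-$*$ continuous up to (A), (B) and (C). For $G$ this holds because $P\ge0$ and $\im X^{-1}\ge0$. On the boundary $G=D_{12}(X)D_2(X)^{-1}$ by (\ref{eq:geo3}). Put $\xi(\gamma)=G(\gamma)x(\gamma)\Omega$.

Let $b_n(\gamma)=\sqrt{n/\pi}\int e^{-nr^2}\sigma_r(b(\gamma))\,dr$. This operator is entire analytic for $\sigma$, has norm at most $\|b(\gamma)\|$, and tends to $b(\gamma)$ strongly-$*$ as $n\to\infty$. Put
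\[
\kappa_n(\gamma)=\sigma_{t+i/2}(b_n(\gamma))\,u_0(t+i/2)^{-1},\qquad
f_n(\gamma)=\big\langle\Phi,\;a(\gamma)\,\widehat{\kappa_n(\gamma)}\,\xi(\gamma)\big\rangle .
\]
Each $f_n$ is bounded and holomorphic on $\St$, and continuous up to (A), (B) and (C). It is therefore the Poisson integral of its boundary values.

Suppose that $t$ is real. The operator $\widehat{\kappa_n}$ is the product of $J_0u_0(t-i/2)J_0$ and $J_0\sigma_{t+i/2}(b_n)^*J_0$, both in $\M_0'$. The second factor maps $\Omega$ to $\sigma_t(b_n)\Omega$, and by (\ref{eq:Ju}) the first maps $\Omega$ to $u_0(t)^*\Phi$. Hence, if $t$ is real and $\xi=z\Omega$ with $z\in\M_0$, then
\begin{equation}\label{eq:realt}
f_n=\varphi\big(a\,z\,\sigma_t(b_n)\,u_0(t)^*\big)\;\longrightarrow\;\varphi\big(a\,z\,\sigma_t(b)\,u_0(t)^*\big).
\end{equation}

\emph{Step 2: the boundary part (A).}
The cocycle identity gives $x=\sigma^2_\gamma(u_2(-t))$. So $\xi=z\Omega$ with the unitary $z=\Ad G(x)=\sigma^{12}_\gamma(u_2(-t))$. By (\ref{eq:realt}), $f_n(\gamma)\to F_\varphi(\gamma)$, and $|F_\varphi(\gamma)|\le1$.

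\emph{Step 3: the boundary part (B).}
For fixed real $t$, the identity
\[
u_2(\gamma)^{-1}u_2(\gamma-t)\Omega=\Delta_2^{i\gamma}u_2(-t)\Omega
\]
extends from real $\gamma$ to $\gamma\in\overline\St$. For $\im\gamma=-\frac12$ its right-hand side is $D_2(X)u_2(-t)^*\Omega$. Thus $\xi=z\Omega$ with the unitary
\[
z=\Ad D_{12}(X)\big(u_2(-t)^*\big).
\]
Since $X<0$ and $0<T<\eta$, the map $\delta_{12}[X]$ carries $I_2$ onto $(1,\eta/T)$. So $z\in\A(1,\eta/T)\subset\M_0$, and (\ref{eq:realt}) applies. We claim that $a\,z\,\sigma_t(b)$ is unitary. Its factors are localized as follows:
\[
u_{12}(\gamma)\in\A(0,1),\qquad \sigma_t(u_1(s))\in\A(0,\eta/T),\qquad \sigma_t(u_{23}(-\gamma))\in\A(\eta/T,\infty),
\]
and $u_3(-s)\in\A(1,\infty)$. By locality we can regroup them:
\[
a\,z\,\sigma_t(b)=\Big[u_3(-s)\,\sigma_t(u_{23}(-\gamma))^{-1}\Big]\;z\;\Big[u_{12}(\gamma)\,\sigma_t(u_1(s))^{-1}\Big].
\]
For $p=u_{12}(\gamma)$ and $q=\sigma_t(u_1(s))$, formula (\ref{eq:modulus}) gives
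\[
p^*p=\Ad D_{12}(X)(k),\qquad q^*q=\Ad\big(D_0(T)D_1(X/T)\big)(k).
\]
These agree by (\ref{eq:geo1}), so the second bracket is unitary. The adjoint of the first bracket is $pq^{-1}$ with $p=\sigma_t(u_{23}(-\bar\gamma))$ and $q=u_3(-\bar s)$. Now
\[
p^*p=\Ad\big(D_0(T)D_{23}(X)^{-1}\big)(k),\qquad q^*q=\Ad D_3(X/T)^{-1}(k),
\]
and these agree by (\ref{eq:geo2}). The claim follows, and $|\lim f_n(\gamma)|\le1$.

\emph{Step 4: the boundary part (C).}
Now $t'=t+i/2$ is real and $D_0(T)=\Delta_0^{it'}J_0$. Hence $\widehat{\kappa_n}$ converges strongly to $J_0u_0(t')J_0\;w\,q$, where
\[
w=\Ad D_0(T)(u_1(s))\in\A(\eta/T,0),\qquad q=\Ad D_0(T)(u_{23}(-\bar\gamma))\in\A(-\infty,\eta/T).
\]
Note that $\eta/T<0$. The operators $J_0u_0(t')J_0$, $w$ and $u_3(-s)$ are unitary and commute with $u_{12}(\gamma)$. Therefore
\[
|\lim f_n(\gamma)|\le\|u_{12}(\gamma)\,q\,\xi\| .
\]
The map $\delta_2[X]^{-1}$ carries $I_2$ onto $I_2'$, and $\delta_{12}[X]$ carries $I_2'$ onto $(\eta/T,1)$. So $G$ is a unitary with $\Ad G(\A(I_2))=\A(\eta/T,1)$. This algebra contains $u_{12}(\gamma)$ and commutes with $q$. Since $G\Omega=\Omega$,
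\[
u_{12}(\gamma)\,q\,\xi=\Big[u_{12}(\gamma)\,\Ad G(u_2(\gamma))^{-1}\Big]\,\Ad G(u_2(s))\;q\,\Omega .
\]
The bracket is unitary, because by (\ref{eq:modulus})
\[
\Ad G\big(u_2(\gamma)^*u_2(\gamma)\big)=\Ad D_{12}(X)(k)=u_{12}(\gamma)^*u_{12}(\gamma).
\]
The operator $u_2(s)$ is unitary because $s$ is real. Finally $\|q\Omega\|=\|u_{23}(-\bar\gamma)\Omega\|=1$. So again $|\lim f_n(\gamma)|\le1$.

The expressions in Steps 2 to 4 show that the boundary values of the $f_n$ are bounded uniformly in $n$ and $\gamma$. By dominated convergence in the Poisson formula, the $f_n$ converge on $\St$ to a holomorphic function. It is the Poisson integral of a function which is bounded by $1$ and equals the continuous function $F_\varphi$ on $\RR$. This proves the proposition for tame states.

\emph{Step 5: general states.}
Every normal state of $\M_0$ is a vector state, and $\M_0'\Omega$ is dense in $\Hilb$. Taking $k$ proportional to $y^*y+\varepsilon$ with $y\in\M_0'$, we see that tame states are norm dense. Let $\varphi_n\to\varphi$ with $\varphi_n$ tame and $\varphi$ faithful. The six cocycles converge strongly, so $F_{\varphi_n}\to F_\varphi$ pointwise on $\RR$. A subsequence of the extensions converges in the weak-$*$ topology of the unit ball of $H^\infty(\St)$. The limit has the boundary values $F_\varphi$ almost everywhere on $\RR$. As $F_\varphi$ is continuous, the limit is continuous on $\St\cup\RR$.
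\end{proof}

\section{The Ptolemy inequality}\label{sec:ptolemy}

From now on $F_\varphi$ also denotes the extension given by Proposition \ref{prop:analytic}.

\begin{definition}\label{def:E}
The \textbf{Ptolemy deficit} of a faithful normal state $\varphi$ of $\M_0$ is
\[
E_\eta(\varphi):=-\lim_{\varepsilon\downarrow0}\;\varepsilon^{-1}\log|F_\varphi(-i\varepsilon)|\;\in[0,\infty].
\]
\end{definition}

Since $|F_\varphi|\le1=F_\varphi(0)$, the limit exists by the Julia--Carath\'eodory theorem, and it vanishes only if $F_\varphi$ is constant \cite[Sec.\ 4.3]{Pom92}. A unitary with expectation value $1$ in a faithful state is the identity. Thus
\begin{equation}\label{eq:zero}
E_\eta(\varphi)=0\quad\Longleftrightarrow\quad V_\varphi(\gamma)=1\ \text{ for all }\gamma\in\RR .
\end{equation}

\begin{theorem}\label{thm:ptolemy}
For every net and every normal state $\varphi$ of $\M_0$,
\[
S_{12}(\varphi)+S_{23}(\varphi)\;\le\;\eta\,\big(S_1(\varphi)+S_3(\varphi)\big)+(1-\eta)\big(S_2(\varphi)+S_0(\varphi)\big).
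\]
If $\varphi$ is faithful and $S_0(\varphi)<\infty$, the difference of the two sides is $E_\eta(\varphi)$.
\end{theorem}

\begin{proof}
We may assume $S_0(\varphi)<\infty$. Let $\varphi$ be faithful, and let $E$ be the right-hand side minus the left-hand side. By Proposition \ref{prop:derivative} and Lemma \ref{lem:boundary}, $F_\varphi(-i\varepsilon)=1-\varepsilon E+o(\varepsilon)$. Hence $E=E_\eta(\varphi)\ge0$. If $\varphi$ is not faithful, apply this to $(1-\varepsilon)\varphi+\varepsilon\omega$. As $\varepsilon\to0$, each of the six entropies converges to that of $\varphi$, by convexity and lower semicontinuity.
\end{proof}

\begin{remark}
Let $S(x)$ be the relative entropy on $(x,\infty)$, and assume $S(0)<\infty$. The inequality can be rewritten as
\[
(1-\eta)\,S(0)+\eta\,S(1)-S(\eta)\;\ge\;S_{12}-\eta S_1-(1-\eta)S_2 .
\]
The right-hand side is nonnegative by monotonicity. So $S$ is convex, which is the QNEC \cite{CF20}, \cite{HL25} for chiral nets.
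\end{remark}

\section{Independence of the vacuum}\label{sec:independent}

We now regard the algebras as given and the vacuum as unknown.

\begin{definition}
A \textbf{triple} $\cT=(\N_1,\N_2,\N_3)$ consists of three commuting von Neumann subalgebras which generate a von Neumann algebra $\M_0$. A \textbf{conformal structure} of cross ratio $\eta$ on $\cT$ is a strongly additive net $\A$, together with an isomorphism $\M_0\cong\A(I_0)$ which carries $\N_j$ onto $\A(I_j)$ for $j=1,2,3$. Its \textbf{vacuum} is the resulting faithful normal state of $\M_0$.
\end{definition}

By strong additivity $\A(I_{12})=\N_1\vee\N_2$ and $\A(I_{23})=\N_2\vee\N_3$. So for a faithful normal state $\varphi$ the six modular groups $\sigma^{\varphi,j}$ depend only on $\cT$ and $\varphi$. The same holds for the six cocycles between two such states.

Fix a conformal structure of cross ratio $\eta$, with vacuum $\omega$, and use it to define $V_\varphi$.

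\begin{lemma}\label{lem:intertwine}
The automorphism $\theta=\Ad V_\varphi(\gamma)\circ\sigma^{\varphi,0}_t$ of $\M_0$ satisfies
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta(y)&=\sigma^{\varphi,12}_\gamma\sigma^{\varphi,1}_{-s}(y), &\quad& y\in\N_1,\\
\theta\,\sigma^{\varphi,23}_{-\gamma}(y)&=\sigma^{\varphi,12}_\gamma\sigma^{\varphi,2}_{-t}(y), && y\in\N_2,\\
\theta\,\sigma^{\varphi,23}_{-\gamma}(y)&=\sigma^{\varphi,3}_{-s}(y), && y\in\N_3 .
\end{aligned}
\end{equation}
These relations do not involve $\omega$, and they determine $V_\varphi(\gamma)$ up to a phase.
\end{lemma}

\begin{proof}
Put $a=u_{12}(\gamma)u_3(-s)$, $z=\sigma^{12}_\gamma(u_2(-t))$ and $b=u_1(s)^*u_{23}(-\gamma)^*$. Then
\[
\theta=\Ad(az)\circ\sigma^0_t\circ\Ad b .
\]
We use $\Ad u_j(r)^*=\sigma^j_r\sigma^{\varphi,j}_{-r}$ on $\A(I_j)$.

On $\N_1$ we have $\Ad b=\sigma^1_s\sigma^{\varphi,1}_{-s}$, so $\sigma^0_t\circ\Ad b=\sigma^{12}_\gamma\sigma^{\varphi,1}_{-s}$ by (\ref{eq:geo1}). The image $\sigma^{12}_\gamma(\N_1)$ commutes with $z$ and $u_3(-s)$. Conjugation by $u_{12}(\gamma)$ then gives the first line.

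On $\N_2\vee\N_3$ we have $\theta\sigma^{\varphi,23}_{-\gamma}=\Ad(az)\circ\sigma^0_t\sigma^{23}_{-\gamma}$, and by (\ref{eq:geo2})
\[
\sigma^0_t\sigma^{23}_{-\gamma}=\sigma^{12}_\gamma\sigma^2_{-t}=\sigma^3_{-s}.
\]
On $\N_2$ use the middle expression. Conjugation by $z$ turns it into $\sigma^{12}_\gamma\sigma^{\varphi,2}_{-t}$, and conjugation by $a$ gives the second line. On $\N_3$ use the last expression. There $z$ and $u_{12}(\gamma)$ act trivially, which gives the third line.

The algebras $\N_1$, $\sigma^{\varphi,23}_{-\gamma}(\N_2)$ and $\sigma^{\varphi,23}_{-\gamma}(\N_3)$ generate $\M_0$. So (\ref{eq:theta}) determines $\theta$, and $\M_0$ is a factor.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\varphi,\chi$ be faithful normal states, and let $w_j$ be the cocycles $(D\varphi:D\chi)$ of their restrictions. Then $V_\varphi(\gamma)=L_{\varphi,\chi}(\gamma)\,V_\chi(\gamma)\,R_{\varphi,\chi}(\gamma)$, where
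\begin{align*}
L_{\varphi,\chi}(\gamma)&=w_{12}(\gamma)\,w_3(-s)\,\sigma^{\chi,12}_\gamma(w_2(-t)),\\
R_{\varphi,\chi}(\gamma)&=\sigma^{\chi,0}_t\big(w_1(s)^*w_{23}(-\gamma)^*\big)\,w_0(t)^* .
\end{align*}
\end{lemma}

\begin{proof}
Let $v_j$ be the cocycles $(D\chi:D\omega)$, so that $u_j=w_jv_j$. Insert this in Definition \ref{def:V}. Move the factors $w_j$ outwards using locality and the relations
\[
v_{12}(\gamma)\,\sigma^{12}_\gamma(y)=\sigma^{\chi,12}_\gamma(y)\,v_{12}(\gamma),\qquad \sigma^0_t(y)\,v_0(t)^*=v_0(t)^*\,\sigma^{\chi,0}_t(y). \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:independent}
All conformal structures of cross ratio $\eta$ on $\cT$ define the same unitaries $V_\varphi(\gamma)$, and hence the same functional $E_\eta$.
\end{proposition}

\begin{proof}
Consider a second structure, with vacuum $\tilde\omega$ and associated objects $\tilde V_\varphi$, $\tilde F_\varphi$. By definition $\tilde V_{\tilde\omega}=1$ and $\tilde V_\varphi=L_{\varphi,\tilde\omega}R_{\varphi,\tilde\omega}$. Lemma \ref{lem:intertwine} applies to both structures, so $V_{\tilde\omega}(\gamma)$ is a scalar, necessarily equal to $F_{\tilde\omega}(\gamma)$. By Lemma \ref{lem:chain},
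\[
V_\varphi(\gamma)=F_{\tilde\omega}(\gamma)\,\tilde V_\varphi(\gamma)
\]
for all $\varphi$. For $\varphi=\omega$ this gives $F_{\tilde\omega}\tilde F_\omega=1$ on $\RR$, hence on $\St$. Both factors are bounded by $1$ on $\St$, by Proposition \ref{prop:analytic} applied to the two nets. So $F_{\tilde\omega}$ has constant modulus, and $F_{\tilde\omega}=F_{\tilde\omega}(0)=1$.
\end{proof}

So far a vacuum is needed to write $E_\eta$ down, although the choice is immaterial. To compare two states, and hence to minimize, no vacuum is needed.

\begin{corollary}\label{cor:blind}
Suppose that $\cT$ admits a conformal structure of cross ratio $\eta$, and let $\varphi,\chi$ be faithful normal states. Let $Z(\gamma)\in\M_0$ be any unitary such that $\Ad Z(\gamma)\circ\sigma^{\chi,0}_t$ satisfies (\ref{eq:theta}) with $\chi$ in place of $\varphi$. Then, for small real $\gamma$,
\[
\frac{F_\varphi(\gamma)}{F_\chi(\gamma)}=\frac{\varphi\big(L_{\varphi,\chi}(\gamma)\,Z(\gamma)\,R_{\varphi,\chi}(\gamma)\big)}{\chi(Z(\gamma))},
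\]
and the right-hand side involves only $\cT,\eta,\varphi,\chi$. This ratio determines $E_\eta(\varphi)-E_\eta(\chi)$ whenever one of the two terms is finite. Moreover, $E_\eta(\chi)=0$ if and only if for every $\varphi$ the ratio extends to a holomorphic function on $\St$ bounded by $1$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:intertwine}, $Z(\gamma)$ equals $V_\chi(\gamma)$ up to a phase, which cancels in the quotient. The formula is then Lemma \ref{lem:chain}. The ratio has a unique holomorphic continuation to a half-disc at $0$, and Definition \ref{def:E} gives the second claim. If $E_\eta(\chi)=0$, the ratio is $F_\varphi$. For the converse take $\varphi=\omega$. Then $F_\chi$ and $1/F_\chi$ are both bounded by $1$ on $\St$, so $F_\chi$ is constant.
\end{proof}

\section{Vacuum states as minimizers}\label{sec:vacua}

Call a faithful normal state of $\M_0$ \textbf{standard} if its GNS vector is cyclic for each of $\N_1,\N_2,\N_3$. This condition refers only to the triple and the state. Every vacuum is standard, by the Reeh--Schlieder theorem.

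We need the following form of the theorem on half-sided modular inclusions \cite{Wie93}, \cite{AZ05}, \cite[Sec.\ 1]{GLW98}. Let $\N\subset\M$ be factors, and let $\Phi$ be a unit vector which is cyclic and separating for $\N$, $\M$ and $\N'\cap\M$. Suppose that the modular group of $(\M,\Phi)$ satisfies $\sigma_r(\N)\subset\N$ for $r\le0$. Then there is a strongly additive net $\tilde\A$ with vacuum vector $\Phi$ such that $\tilde\A(0,\infty)=\M$ and $\tilde\A(\eta,\infty)=\N$, and it is unique.

\begin{theorem}\label{thm:vacua}
Let $\cT$ be a triple which admits a conformal structure of cross ratio $\eta$. For a standard state $\varphi$ the following are equivalent.
\begin{itemize}\itemsep0mm
\item[(i)] $\varphi$ minimizes $E_\eta$ over all faithful normal states.
\item[(ii)] $E_\eta(\varphi)=0$.
\item[(iii)] $\varphi$ is the vacuum of a conformal structure of cross ratio $\eta$ on $\cT$.
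\end{itemize}
The structure in (iii) is determined by $\varphi$ up to isomorphism.
\end{theorem}

\begin{proof}
We have $E_\eta\ge0$. If $\varphi$ is the vacuum of some structure, we may use that structure to compute $E_\eta$, by Proposition \ref{prop:independent}, and we get $E_\eta(\varphi)=0$. So (iii) implies (ii). Since a structure exists, the minimum of $E_\eta$ is $0$, and (i) is equivalent to (ii).

Assume (ii). In this proof all modular groups refer to $\varphi$, and we drop it from the notation. Let $\Phi$ be the GNS vector of $\varphi$. By (\ref{eq:zero}) and the first line of (\ref{eq:theta}),
\begin{equation}\label{eq:flow}
\sigma^0_{t(\gamma)}(y)=\sigma^{12}_\gamma\sigma^1_{-s(\gamma)}(y),\qquad y\in\N_1,\ \gamma\in\RR .
\end{equation}
As $\gamma$ runs through $\RR$, $t(\gamma)$ runs through $(t_0,\infty)$, where $e^{2\pi t_0}=\eta$. By (\ref{eq:flow}) and continuity,
\begin{equation}\label{eq:inside}
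\sigma^0_t(\N_1)\subset\N_1\vee\N_2,\qquad t\ge t_0 .
\end{equation}
We show that equality holds for $t=t_0$. For $r\in\RR$ and $y\in\N_1$, two applications of (\ref{eq:flow}) give
\[
\sigma^{12}_r\sigma^0_{t(\gamma)}(y)=\sigma^0_{t(\gamma+r)}\,\sigma^1_{s(\gamma+r)-s(\gamma)}(y).
\]
Let $\gamma\to-\infty$. Then $t(\gamma)$ and $t(\gamma+r)$ tend to $t_0$, and $s(\gamma+r)-s(\gamma)$ tends to $r$. Hence
\[
\sigma^{12}_r\sigma^0_{t_0}(y)=\sigma^0_{t_0}\sigma^1_r(y).
\]
So $\sigma^0_{t_0}(\N_1)$ is a subalgebra of $\N_1\vee\N_2$ which is invariant under the modular group of the latter. The vector $\Phi$ is cyclic for it. By Takesaki's theorem on conditional expectations \cite[Thm.\ IX.4.2]{Tak03},
\begin{equation}\label{eq:onto}
\sigma^0_{t_0}(\N_1)=\N_1\vee\N_2 .
\end{equation}
Together, (\ref{eq:inside}) and (\ref{eq:onto}) say that $\sigma^0_r(\N_1)\subset\N_1$ for $r\ge0$.

The factors $\N_1$ and $\N:=\N_2\vee\N_3$ are each other's relative commutants in $\M_0$, because $\cT$ admits a conformal structure. Therefore $\sigma^0_r(\N)\subset\N$ for $r\le0$. As $\varphi$ is standard, the theorem quoted above provides a unique strongly additive net $\tilde\A$ with vacuum vector $\Phi$ such that $\tilde\A(I_0)=\M_0$ and $\tilde\A(I_{23})=\N$.

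It remains to identify its algebras. Taking the relative commutant gives $\tilde\A(I_1)=\N_1$. The automorphism $\sigma^0_{t_0}$ acts on $\tilde\A$ as the dilation by $1/\eta$, so $\tilde\A(I_{12})=\N_1\vee\N_2$ by (\ref{eq:onto}). Taking relative commutants again,
\[
\tilde\A(I_2)=\N_1'\cap(\N_1\vee\N_2)=\N_2,\qquad \tilde\A(I_3)=(\N_1\vee\N_2)'\cap\M_0=\N_3 .
\]
This proves (iii), and the uniqueness of $\tilde\A$ gives the last statement.
\end{proof}

We can now pass from three algebras to the two considered in \cite{GR18}. The \textbf{point inclusion} of a strongly additive net is $\A(1,\infty)\subset\A(0,\infty)$. Up to isomorphism it does not depend on the choice of the two intervals with a common right endpoint. Weiner \cite[Sec.\ 1.3, statement I]{Wei11} proved the following. If two strongly additive nets have isomorphic point inclusions, then for each $n$ there is a unitary which carries $\A(k,l)$ onto $\tilde\A(k,l)$ for all integers $0\le k<l\le n$. In particular, the point inclusion determines the triple $(\A(0,1),\A(1,2),\A(2,3))$ up to isomorphism. Its cross ratio is $1/4$.

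\begin{corollary}\label{cor:classification}
Let $\A$ be a strongly additive net and $\cT=(\A(0,1),\A(1,2),\A(2,3))$. Let $\Aut(\cT)$ be the group of automorphisms of $\A(0,3)$ which preserve each of the three algebras. There is a bijection between
\begin{itemize}\itemsep0mm
\item isomorphism classes of strongly additive nets whose point inclusion is isomorphic to that of $\A$, and
\item orbits of $\Aut(\cT)$ on the set of standard minimizers of $E_{1/4}$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:vacua} a standard minimizer determines a net. Its point inclusion is isomorphic to $\N_2\subset\N_1\vee\N_2$, hence to that of $\A$. By Weiner's result, every strongly additive net with this point inclusion yields a conformal structure of cross ratio $1/4$ on $\cT$, and so it arises from a minimizer. Minimizers in the same orbit give isomorphic nets, by the uniqueness in Theorem \ref{thm:vacua}. Conversely, an isomorphism between the nets of two minimizers preserves the vacuum and the algebras of the three marked intervals. It therefore restricts to an element of $\Aut(\cT)$ which maps one state to the other.
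\end{proof}

\begin{remark}
Weiner conjectured that a strongly additive net is determined by its point inclusion \cite{Wei11}. For a given net, this is the statement that there is exactly one orbit in Corollary \ref{cor:classification}. Our results do not depend on whether this is the case.
\end{remark}

\section{The central charge}\label{sec:c}

In this section the net is \textbf{diffeomorphism covariant}. This means that $U$ extends to a strongly continuous projective representation of the orientation preserving diffeomorphisms of the circle, which acts covariantly, and that $U(g)$ commutes with $\A(I)$ if $g$ is the identity on $I$. Let $c>0$ be the central charge.

We use the following standard facts, see \cite{GW85}, \cite{FH05}. A smooth real vector field $f$ is represented by a self-adjoint operator $\Theta(f)$, and $e^{ir\Theta(f)}$ implements its flow. The smooth vectors of the conformal Hamiltonian lie in the domain of every $\Theta(f)$ and are preserved by every $U(g)$. A smooth unit vector $\psi$ has a smooth energy density $e_\psi$, defined by $\langle\psi,\Theta(f)\psi\rangle=\int f e_\psi\,dy$. It satisfies $e_\Omega=0$ and
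\begin{equation}\label{eq:schwarz}
e_{U(g)\psi}(g(y))\,g'(y)^2=e_\psi(y)+\frac{c}{24\pi}\{g,y\},
\end{equation}
where $\{g,y\}$ is the Schwarzian derivative. For a bounded interval $I=(p,q)$ we have $\Delta_I^{ir}=e^{-2\pi ir\Theta(\beta_I)}$, with the M\"obius vector field $\beta_I(y)=(y-p)(q-y)/(q-p)$.

\begin{definition}\label{def:ren}
Let $I$ be a bounded interval. A smooth unit vector $\psi$ is \textbf{regular} on $I$ if its state is faithful on $\A(I)$ and has finite relative entropy $S_I(\psi)$ with respect to $\omega$. Its \textbf{renormalized entanglement entropy} is then
\[
\sS_I(\psi):=\frac c6\log|I|+2\pi\int_I\beta_I\,e_\psi\,dy-S_I(\psi).
\]
\end{definition}

This is the usual definition. The first term is the renormalized vacuum entropy, cf.\ \cite{Xu20}, and the other two give the excess over the vacuum \cite{Cas08}. For $\psi=\Omega$ the following transformation law is known from \cite{Hol20}, \cite{Pan19}. We need it for all regular vectors.

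\begin{lemma}\label{lem:diff}
Let $\psi$ be regular on $I=(p,q)$, and let $g$ be a diffeomorphism such that $g(I)$ is bounded. Then $U(g)\psi$ is regular on $g(I)$, and
\[
\sS_{g(I)}(U(g)\psi)=\sS_I(\psi)+\frac c{12}\log\big(g'(p)g'(q)\big).
\]
\end{lemma}

\begin{proof}
For affine maps this follows from M\"obius covariance, so we may assume $g(I)=I$. Use on $I$ the coordinate $x=\log\frac{y-p}{q-y}$, in which $\beta_I$ is $\partial_x$, and put $\tau_\psi=\beta_I^2e_\psi$. The map $g$ becomes a diffeomorphism $G$ of $\RR$ such that $G'-1$ and $G''$ decay exponentially. We have $\log(g'(p)g'(q))=-\int(G'-1)\,dx$. The claim is that
\begin{equation}\label{eq:claim}
S_I(U(g)\psi)-S_I(\psi)=B(g,\psi):=2\pi\int(\tau_{U(g)\psi}-\tau_\psi)\,dx+\frac c{12}\int(G'-1)\,dx .
\end{equation}
Clearly $B(g_1g_2,\psi)=B(g_1,U(g_2)\psi)+B(g_2,\psi)$. In the coordinate $x$, (\ref{eq:schwarz}) reads
\[
\tau_{U(g)\psi}(G(x))\,G'^2=\tau_\psi(x)+\frac c{24\pi}\Big(\{G,x\}+\frac{1-G'^2}2\Big).
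\]
An integration by parts then gives
\begin{equation}\label{eq:B}
B(g,\psi)=2\pi\int\Big(\frac1{G'}-1\Big)\tau_\psi\,dx+\frac c{24}\int\Big(\frac{G''^2}{G'^2}+(G'-1)^2\Big)\frac{dx}{G'} .
\end{equation}

\emph{Step 1: $G$ is a translation near $+\infty$ and near $-\infty$.}
Let $\varphi$ be the state of $\psi$ on $\A(I)$, and let $\chi=\omega\circ\Ad U(g)$. Then $S_I(U(g)\psi)=S(\varphi|\chi)$. The vector field $f=(1/G'-1)\partial_x$ has compact support in $I$, and the modular group of $\chi$ acts on $\A(I)$ as the flow of $-2\pi(\beta_I+f)$. The unitaries
\[
v(r)=e^{-2\pi ir\Theta(\beta_I+f)}\Delta_I^{-ir}
\]
commute with $\A(I')$, so they lie in $\A(I)$. They form a cocycle which relates the modular groups of $\chi$ and $\omega$. As $\A(I)$ is a factor, $(D\chi:D\omega)_r=e^{-imr}v(r)$ for a real constant $m$. Thus $(D\varphi:D\chi)_r=e^{imr}(D\varphi:D\omega)_r\,v(r)^*$, and Lemma \ref{lem:derivative} gives
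\[
S(\varphi|\chi)=S(\varphi|\omega)+2\pi\langle\psi,\Theta(f)\psi\rangle+m<\infty .
\]
Comparing with (\ref{eq:B}), we see that
\[
\nu(G):=S_I(U(g)\psi)-S_I(\psi)-B(g,\psi)
\]
does not depend on $\psi$. Hence $\nu$ is additive under composition.

It vanishes on translations. It also vanishes if $G$ is the identity near $\pm\infty$. Indeed, we may then take $u=U(g)\in\A(I)$. The cocycle of the state of $u\Omega$ is $u\Delta_I^{ir}u^*\Delta_I^{-ir}$, so Lemma \ref{lem:derivative} gives $S_I(u\Omega)=2\pi\langle u\Omega,\Theta(\beta_I)u\Omega\rangle=B(g,\Omega)$.

Consequently $\nu(G)$ depends only on $\alpha=\int(G'-1)\,dx$, and additively so. Positivity of relative entropy gives $\nu(G)\ge-B(g,\Omega)$. For fixed $\alpha$, we can make $B(g,\Omega)$ arbitrarily small by spreading $G'-1$ over a long interval, see (\ref{eq:B}). So $\nu\ge0$ for every $\alpha$, and additivity forces $\nu=0$.

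\emph{Step 2: general $G$.}
Define $G_n$ by $G_n(0)=G(0)$ and $G_n'-1=\zeta_n(G'-1)$. Here $0\le\zeta_n\le1$ is smooth, equals $1$ on $[-n,n]$, is supported in $[-n-1,n+1]$, and has derivative bounded uniformly in $n$. Then $G_n$ comes from a diffeomorphism $g_n$ as in Step 1, and $B(g_n,\psi)\to B(g,\psi)$ by (\ref{eq:B}). The states of $U(g)\psi$ and $U(g_n)\psi$ agree on the algebra of $G((-n,n))$, and these algebras increase to $\A(I)$. Hence
\[
S_I(U(g)\psi)\le\liminf_n S_I(U(g_n)\psi)=S_I(\psi)+B(g,\psi).
\]
In particular $U(g)\psi$ is regular. The same inequality for $g^{-1}$ and $U(g)\psi$ gives (\ref{eq:claim}).
\end{proof}

Now let $p_0<p_1<p_2<p_3$ be real numbers, and label the six intervals between them as before, so that $I_1=(p_0,p_1)$ and $I_0=(p_0,p_3)$. For $\psi$ regular on $I_0$ put
\[
\sW(\psi)=\sS_{12}+\sS_{23}-\sS_1-\sS_3,\qquad \sC(\psi)=\sS_{12}+\sS_{23}-\sS_2-\sS_0 .
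\]
Each endpoint occurs equally often with either sign. By Lemma \ref{lem:diff}, both quantities are unchanged when the vector and the four points are moved by the same diffeomorphism.

\begin{theorem}\label{thm:c}
In a diffeomorphism covariant net with central charge $c$, every vector $\psi$ which is regular on $I_0$ satisfies
\[
e^{-6\sW(\psi)/c}+e^{-6\sC(\psi)/c}\le1 .
\]
Equality holds for $\psi=\Omega$. If the net is strongly additive and the state of $\psi$ is standard, then equality holds if and only if this state is the vacuum of a conformal structure on $(\A(I_1),\A(I_2),\A(I_3))$. The cross ratio of that structure is $e^{-6\sW(\psi)/c}$.
\end{theorem}

\begin{proof}
Let $\eta$ be the cross ratio of the four points, so that
\[
\eta=\frac{|I_1||I_3|}{|I_{12}||I_{23}|},\qquad 1-\eta=\frac{|I_2||I_0|}{|I_{12}||I_{23}|}.
\]
Denote by $\beta_j$ the function $\beta_{I_j}$ on $I_j$, extended by zero. Differentiating (\ref{eq:geo1}) and (\ref{eq:geo2}) at $X=1$ gives, on each of $I_1,I_2,I_3$,
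\[
\beta_{12}+\beta_{23}=\eta(\beta_1+\beta_3)+(1-\eta)(\beta_2+\beta_0).
\]
So the energy density drops out of $\eta\sW+(1-\eta)\sC$. With $h(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$, Theorem \ref{thm:ptolemy} yields
\begin{equation}\label{eq:affine}
\eta\,\sW(\psi)+(1-\eta)\,\sC(\psi)-\frac c6\,h(\eta)=E_\eta(\psi)\ge0 .
\end{equation}
A diffeomorphism $g$ supported in $I_{12}$ can move $p_1$ so as to produce any cross ratio in $(0,1)$. Apply (\ref{eq:affine}) to $U(g)\psi$ and the moved points. Since $\sW$ and $\sC$ do not change, (\ref{eq:affine}) holds for \emph{every} $\eta\in(0,1)$. Here $E_\eta$ is computed on the fixed algebras $\A(I_j)$ from the net transported by $U(g)^*$. The minimum of the left-hand side over $\eta$ is
\[
-\frac c6\log\big(e^{-6\sW/c}+e^{-6\sC/c}\big),
\]
and it is attained only at $\eta=e^{-6\sW/c}/(e^{-6\sW/c}+e^{-6\sC/c})$. This proves the inequality. It also shows that equality holds exactly if $E_\eta(\psi)=0$ for some $\eta$, and that then $\eta=e^{-6\sW/c}$. This is the case for $\psi=\Omega$, and the remaining statement follows from Theorem \ref{thm:vacua}.
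\end{proof}

In particular $\sW(\psi)$ and $\sC(\psi)$ are strictly positive. Following \cite{KLLMS24}, define $c_{\rm tot}(\psi)>0$ by $e^{-6\sW/c_{\rm tot}}+e^{-6\sC/c_{\rm tot}}=1$. The left-hand side increases with $c_{\rm tot}$, so we obtain

\begin{corollary}
The central charge is the minimum of $c_{\rm tot}(\psi)$ over all vectors which are regular on $I_0$. The minimum is attained by the vacuum.
\end{corollary}

\section{Conclusions}

We have proved an inequality among the six relative entropies attached to four points, valid for every normal state of every chiral CFT. The inequality expresses that one bounded holomorphic function attains its maximal modulus at the origin. Positivity of the energy makes this function holomorphic, and locality makes it bounded by one.

For strongly additive nets, the function belongs to the local algebras rather than to the vacuum. Its slope at the origin is an entropy functional on the states of three adjacent algebras, and its standard minimizers are the vacua of all models which have these algebras. This answers the question of \cite{GR18} in the following sense. What can replace the knowledge of the vacuum is a variational principle, and the ambiguity left by a single inclusion of local algebras is exactly the set of its standard minimizers modulo automorphisms. With a stress-energy tensor, the dependence of the functional on the cross ratio displays the central charge, which the DHR category does not determine.

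Throughout, the triple was assumed to admit at least one conformal structure. The quantities in Corollary \ref{cor:blind} make sense more generally, namely whenever the relations (\ref{eq:theta}) are implemented by unitaries. It would be interesting to know for which abstract triples the resulting variational problem has a standard solution, for instance among the triples built from the abstract points of \cite{GR18}. This would be a route to the realization problem for modular tensor categories, which we have not addressed.

\end{document}
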